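\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\fbs}{\mathsf{fbs}}
\newcommand{\Or}{\text{\normalfont\scshape Or}}
\newcommand{\Xor}{\text{\normalfont\scshape Xor}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{fact}{Fact}

\title{Composition and Direct Sums for Hybrid Quantum Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A hybrid query algorithm is a classical algorithm that calls quantum subroutines, each of which makes at most $q$ queries before all its qubits are measured. How much can such a subroutine gain by spreading its queries, in superposition, over many instances of a problem? We show that it gains nothing beyond Grover search, up to a logarithmic factor in $q$. The main step is a compression theorem: a hybrid algorithm that puts total squared amplitude $w\geq q$ on its input can be simulated with $O(w)$ queries, using subroutines of $O(q\log(2w/q))$ queries.

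We give two applications. First, every read-once AND-OR formula of constant depth with $N$ leaves has hybrid query complexity $\Theta(\sqrt N+N/q)$. This was previously known for two-level trees. Second, hybrid algorithms obey a direct sum theorem and a composition theorem for all partial boolean functions, with a constant loss in the number of queries and a logarithmic loss in~$q$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Bounded-error quantum query complexity $\Q$ behaves perfectly under composition~\cite{HLS07,Rei11,LMRSS11}. For all partial boolean functions $f$ and $g$,
\begin{center}
\textbf{Quantum composition:}\quad $\Q(f\circ g)=\Theta(\Q(f)\,\Q(g))$,
\end{center}
where $(f\circ g)(x^1,\dots,x^m)=f(g(x^1),\dots,g(x^m))$. The algorithms behind this identity stay coherent from the first query to the last. We study what remains of it when coherence is limited, in the hybrid model of~\cite{SZ19,AGK26}.

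\begin{itemize}
\item A \emph{$q$-bounded algorithm} runs an adaptively chosen sequence of quantum subroutines. Each subroutine starts from fresh qubits, makes at most $q$ queries, and then measures everything.
\item It \emph{computes} $f$ if it outputs $f(x)$ with probability at least $2/3$ for every $x$ in the domain of $f$.
\item $\Q(f;q)$ is the least worst-case total number of queries of a $q$-bounded algorithm computing $f$. It is non-increasing in $q$, and it equals $\Q(f)$ once $q\geq\Q(f)$.
\end{itemize}

\subsection{Query weight}

A classical algorithm that solves $k$ instances with $T$ queries spends $T/k$ queries on an average instance. Inventing the other instances then gives a cheap algorithm for one. A quantum subroutine can instead address all $k$ instances in every query, and what averages out is only its squared amplitude.

Accordingly, let the \emph{weight} $W_A(x)$ of an algorithm $A$ on input $x$ be the expected sum, over its queries, of the squared norm of the part of the state that reads an input bit (see Section~\ref{sec:prelim}). This is the Las Vegas complexity of Belovs and Yolcu~\cite{BY23}. For nonconstant $f$ and $b\in\{0,1\}$, define
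\[
\W^b_q(f)~\coloneqq~\inf_A\ \max_{x\in f^{-1}(b)} W_A(x),
\]
where $A$ ranges over the $q$-bounded algorithms computing $f$. Neither the number of subroutines nor the weight on $f^{-1}(1-b)$ is restricted. Weight adds up over instances, so the question is:
\begin{center}\itshape
Can the weight of a hybrid algorithm be much smaller than the number of queries needed?
\end{center}

\paragraph{Grover examples.}
Sometimes it can. One subroutine can search $\Theta(q^2)$ bits, so on the all-zero input it tests an average bit with weight $O(1/q)$. More generally, if $\Q(f)\ll q$, then one subroutine can search $\Theta(q^2/\Q(f)^2)$ instances of $f$, at weight $O(\Q(f)^2/q)$ each.

\subsection{Main result}

We prove that these examples are essentially the only ones. Given a function $f$ and an integer $q\geq1$, write
\[
\tilde q_f~\coloneqq~\big\lceil Cq\log_2\!\big(2+\Q(f;q)/q\big)\big\rceil
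\]
for a sufficiently large absolute constant $C$. If $f$ has $n\geq 2$ input bits, then $\tilde q_f=O(q\log n)$.

\begin{theorem}\label{thm:main}
For every nonconstant partial boolean function $f$ and every $q\geq1$ we have $\W_q^0(f)=\Theta(\W_q^1(f))$. Moreover, for both values of $b$:
\begin{enumerate}
\item If $\Q(f)\leq q$, then $\W_q^b(f)=\Theta(\Q(f)^2/q)$.
\item If $\Q(f)\geq q$, then $\Omega(\Q(f;\tilde q_f))\leq \W_q^b(f)\leq \Q(f;q)$.
\end{enumerate}
\end{theorem}

There are two obstacles. First, we cannot watch a quantum algorithm and halt it when it has spent too much weight, because watching disturbs it. Second, an algorithm of small weight may use a huge number of subroutines. These must be merged into a few short ones, and the errors of merging add up. One device deals with both obstacles: we estimate the weight of each subroutine on a disposable copy of it.

\subsection{Application 1: AND-OR formulas}

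A read-once AND-OR formula $F$ with $N$ leaves has $\Q(F)=\Theta(\sqrt N)$~\cite{BS04,Rei11}. If its depth is constant, its randomized query complexity is $\R(F)=\Theta(N)$~\cite{HNW93}. In between, Sun and Zheng~\cite{SZ19} showed that $\Q(\Or_N;q)=\Theta(\sqrt N+N/q)$. Recently, Ambainis, Gily\'en and Kokainis~\cite{AGK26} proved the same bound for the two-level AND-OR tree, matching an algorithm of~\cite{MMO24}. To our knowledge the problem was open from depth three on. For the balanced formula of depth three, restricting to two levels gives only $\Omega(\sqrt N+N^{2/3}/q)$. We settle every constant depth; see Section~\ref{sec:formulas}.

\begin{theorem}\label{thm:formulas}
There is a constant $C$ such that, for every $q\geq1$, every read-once AND-OR formula $F$ with $N$ leaves, depth $d\geq1$ and arbitrary fan-ins satisfies
\[
C^{-d}\big(\sqrt N+N/q\big)~\leq~\Q(F;q)~\leq~C^{d}\big(\sqrt N+N/q\big).
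\]
The bound $\Q(F;q)\geq C^{-d}N/q$ holds even if the gates are arbitrary nonconstant symmetric functions.
\end{theorem}

\subsection{Application 2: Composition and direct sums}

A block $B$ of coordinates is \emph{sensitive} for $f$ at $y$ if flipping the bits of $y$ in $B$ gives an input in the domain with the opposite value. The \emph{block sensitivity} $\bs(f)$ is the largest number of disjoint sensitive blocks at one input. The \emph{fractional block sensitivity} $\fbs(f)\geq\bs(f)$ is the largest value of $\sum_B\lambda_B$, where the $\lambda_B\geq0$ are indexed by the sensitive blocks at one input and satisfy $\sum_{B\ni i}\lambda_B\leq1$ for every~$i$.

Classically, $\R(f\circ g)\geq\Omega(\fbs(f)\R(g))$~\cite{BDG+20}. We prove the following hybrid counterpart in Section~\ref{sec:composition}.

\begin{theorem}\label{thm:composition}
Let $f$ and $g$ be nonconstant partial boolean functions and let $q\geq1$.
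\begin{enumerate}
\item $\Q(f\circ g;q)\geq\Omega\big(\fbs(f)\cdot\min\{\Q(g),\,\Q(g)^2/q\}\big)$.
\item If $\Q(g)\geq q$, then $\Q(f\circ g;q)\geq\Omega\big(\bs(f)\cdot\Q(g;\tilde q_g)\big)$.
\end{enumerate}
\end{theorem}

Let $g^k$ be the problem of computing $g$ on all of $k$ given inputs.

\begin{corollary}[Direct sum]\label{cor:sum}
$\Q(g^k;q)\geq\Q(\Xor_k\circ g;q)\geq\Omega(k\cdot\Q(g;\tilde q_g))$ for all $g$, $k$ and $q$.
\end{corollary}

\begin{corollary}[Search]\label{cor:or}
If $\Q(g)\leq q$, then $\Q(\Or_k\circ g;q)=\Theta\big(\sqrt k\,\Q(g)+k\,\Q(g)^2/q\big)$. If $\Q(g)\geq q$, then $\Omega(k\cdot\Q(g;\tilde q_g))\leq\Q(\Or_k\circ g;q)\leq O(k\cdot\Q(g;q))$.
\end{corollary}

\paragraph{What remains open.}
We do not know whether $\tilde q_g$ can be replaced by $q$. This matters for some partial functions, whose complexity drops sharply as $q$ grows~\cite{HL22}. Theorem~\ref{thm:formulas} has no such loss, but its dependence on $d$ means that it says nothing new about the balanced binary NAND tree.

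\subsection{Related work}

The two-level lower bound of~\cite{AGK26} combines a classical and a quantum progress measure. It also covers the noisy oracles of~\cite{HLS24}, which we do not consider. Our proof does not use that bound. Agarwal, Rao and Song~\cite{ARS26} prove lower bounds in terms of $\fbs$ for algorithms with noisy or partly classical queries.

When coherence is unlimited, Belovs and Yolcu~\cite{BY23} convert weight $w$ into $O(w/\epsilon^2)$ queries with error $\epsilon$; see also~\cite{BJY24}. Applied to a whole hybrid algorithm, this gives one long subroutine. Applied piece by piece, it needs a polynomially small $\epsilon$ in each piece. Our circuit in Section~\ref{sec:stagger} is a version of their construction. The new point is that, on suitably chosen pieces, its error can be made exponentially small.

\subsection{Roadmap}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:meter} shows how to meter weight without disturbing an algorithm and derives the basic properties of $\W_q^b$. Section~\ref{sec:compress} compresses weight into queries and proves Theorem~\ref{thm:main}. Sections~\ref{sec:formulas} and~\ref{sec:composition} contain the applications.

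\section{Preliminaries}\label{sec:prelim}

\paragraph{Queries and weight.}
For $x\in\{0,1\}^n$ put $x_0\coloneqq0$ and $O_x\ket{i,r}\coloneqq(-1)^{x_i}\ket{i,r}$, where $i\in\{0,1,\dots,n\}$ is the index and $r$ is the workspace. This is the usual controlled phase query, with index $0$ meaning \emph{idle}. Let $P_i$ project onto index $i$, and let $P\coloneqq P_1+\dots+P_n$.

A $q$-bounded algorithm is a finite rooted tree. An internal node $v$ prepares a state $U_sO_xU_{s-1}\cdots O_xU_0\ket0$ with $s\leq q$ and measures it in the standard basis. The outcome selects a child, and the leaves carry outputs. Coin tosses are nodes with $s=0$. If $\psi_t$ is the state just before the $t$-th query at $v$, we set
\[
w_v(x)\coloneqq\sum_t\|P\psi_t\|^2,\qquad\qquad W_A(x)\coloneqq\E\Big[\sum_{v\text{ visited}}w_v(x)\Big].
\]
Replacing $P$ by $\sum_{i\in S}P_i$ defines the weight \emph{on a set $S$} of positions. Weight is at most the number of queries, so $\W^b_q(f)\leq\Q(f;q)$. Idle queries have no weight, so we pad subroutines to exactly $q$ queries when discussing weight.

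\begin{fact}[Embedding]\label{fact:embed}
Suppose we build an input for a $q$-bounded algorithm $A$ by placing copies of a string $x$ on a set $S$ of positions and sampling the other bits ourselves. This gives a $q$-bounded algorithm on $x$ whose weight is the expected weight of $A$ on $S$.
\end{fact}

Indeed, an index in $S$ is translated into an index of $x$. For any other index we make an idle query and apply the known phase.

\begin{fact}[Deferred measurement]\label{fact:defer}
A $q$-bounded algorithm can be written as a single circuit, measured only at the end, with the same weight and the same distribution of histories.
\end{fact}

Here each level of the tree gets fresh registers, and its gates are controlled on the final registers of the earlier levels. All queries after a leaf is reached are idle.

\paragraph{The adversary bound.}
For a real matrix $\Gamma$ indexed by $f^{-1}(0)\times f^{-1}(1)$, let $\Gamma_i$ be $\Gamma$ with the entries $(x,y)$ satisfying $x_i=y_i$ set to zero. For $\Gamma\neq0$ put $\mathrm{val}(\Gamma)\coloneqq\|\Gamma\|/\max_i\|\Gamma_i\|$, in the spectral norm. Every nonconstant partial boolean function satisfies $\Q(f)=\Theta(\max_\Gamma\mathrm{val}(\Gamma))$~\cite{HLS07,Rei11,LMRSS11}. We also use quantum composition, the bound $\Q(F)=\Theta(\sqrt N)$ for read-once AND-OR formulas, and $\Q(\Xor_k)=\Theta(k)$. All implied constants are absolute.

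\section{Metering the Weight}\label{sec:meter}

Stopping a circuit at a random query and measuring the index is a standard way to sample from its query weight~\cite{BBBV97}. Since a hybrid subroutine is specified by classical data, we can do this to a second copy and leave the first one untouched.

\begin{definition}
A \emph{round} at an internal node $v$ has two steps.
\begin{enumerate}
\item \emph{Probe.} Choose $t\in[q]$ uniformly. Run a copy of the circuit of $v$ until just before its $t$-th query, and measure. The round \emph{clicks} if the index is nonzero.
\item \emph{Move.} Run the subroutine of $v$ on fresh qubits and go to the child it selects.
\end{enumerate}
An \emph{$L$-epoch} from $v$ performs rounds, starting at $v$, until it reaches a leaf or has completed $L$ rounds that clicked. Its result is the node it has reached.
\end{definition}

An epoch is itself a $q$-bounded algorithm, and its moves follow the original algorithm exactly.

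\begin{lemma}\label{lm:meter}
On every string $x$, the $L$-epoch from the root of $A$ has weight at most $2\min\{W_A(x),qL\}$. It has $L$ clicks with probability at most $W_A(x)/(qL)$.
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $w_v(x)$ over the rounds performed, so that $\E Y\leq W_A(x)$. Given the past, a round at $v$ clicks with probability $w_v(x)/q$. Hence the expected number of clicks is $\E Y/q$. There are at most $L$ clicks, so $\E Y\leq qL$. A round at $v$ has weight at most $2w_v(x)$, which gives the first claim. Markov's inequality gives the second.
\end{proof}

We can now truncate a hybrid algorithm as if it were classical.

\begin{lemma}[Truncation]\label{lm:truncate}
Let $A$ be a $q$-bounded algorithm computing $f$, let $b\in\{0,1\}$, and let $w>0$. There is a $q$-bounded algorithm $A'$ such that:
\begin{enumerate}
\item $W_{A'}(x)\leq\min\{18W_A(x),\ 108w+2q\}$ for every string $x$.
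\item $A'$ errs with probability at most $\frac16$ if $f(x)=1-b$, and at most $\frac16+\frac{W_A(x)}{6w}$ if $f(x)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The majority of nine runs of $A$ has error below $1/6$ and weight $9W_A(x)$. Run one $L$-epoch of this algorithm with $L\coloneqq\lfloor54w/q\rfloor+1$. Output $1-b$ if there are $L$ clicks, and otherwise output the label of the leaf. Both claims follow from Lemma~\ref{lm:meter}.
\end{proof}

The adversary argument of~\cite{HLS07}, in its weighted form~\cite{BY23}, bounds the product of the weights on $0$-inputs and on $1$-inputs. Truncation turns this into a bound on one side alone.

\begin{lemma}\label{lm:adversary}
Let $\Gamma\neq0$ be a real matrix indexed by $f^{-1}(0)\times f^{-1}(1)$, and let $u,v$ be real unit vectors with $u^{\mathsf T}\Gamma v=\|\Gamma\|$. If a $q$-bounded algorithm $A$ computes $f$ and $\sum_xu_x^2\,W_A(x)\leq w$, then $\mathrm{val}(\Gamma)^2\leq O(w(w+q))$. Consequently,
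\[
w~\geq~\Omega\big(\min\{\mathrm{val}(\Gamma),\ \mathrm{val}(\Gamma)^2/q\}\big).
\]
\end{lemma}

\begin{proof}
We may assume $w>0$. Take $A'$ from Lemma~\ref{lm:truncate} with $b=0$ and write it as one circuit by Fact~\ref{fact:defer}. With $\psi_x$ denoting its current state on input $x$, consider
\[
\Phi\coloneqq\sum_{x,y}\Gamma_{xy}u_xv_y\langle\psi_x,\psi_y\rangle .
\]
Initially $\Phi=\|\Gamma\|$. For any matrix $M$ and vectors $a_x,b_y$ we have
\begin{equation}\label{eq:bilinear}
\Big|\sum_{x,y}M_{xy}\langle a_x,b_y\rangle\Big|\leq\|M\|\Big(\sum_x\|a_x\|^2\Big)^{1/2}\Big(\sum_y\|b_y\|^2\Big)^{1/2}.
\end{equation}
The average errors of $A'$ under the distributions $(u_x^2)$ and $(v_y^2)$ are at most $1/3$ and $1/6$. Splitting the final states by the output bit and applying~\eqref{eq:bilinear} shows that, at the end, $|\Phi|\leq(\sqrt{1/3}+\sqrt{1/6})\|\Gamma\|\leq0.99\|\Gamma\|$.

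Only queries change $\Phi$, and each changes it by $-2\sum_i\sum_{x,y}(\Gamma_i)_{xy}u_xv_y\langle P_i\psi_x,P_i\psi_y\rangle$. Apply~\eqref{eq:bilinear} for each $i$, and then Cauchy--Schwarz over all $i$ and all queries. This yields
\[
0.01\|\Gamma\|\leq2\max_i\|\Gamma_i\|\Big(\sum_xu_x^2W_{A'}(x)\Big)^{1/2}\Big(\sum_yv_y^2W_{A'}(y)\Big)^{1/2}\leq2\max_i\|\Gamma_i\|\sqrt{18w(108w+2q)}.\qedhere
\]
\end{proof}

Finally, we record that weight adds up over instances.

\begin{lemma}[Additivity]\label{lm:add}
Let $h=f(g_1,\dots,g_m)$, where the $g_i$ are nonconstant and have disjoint inputs. Let $S\neq\emptyset$ be a set of coordinates, each of which is sensitive for $f$ at $y$. Then $\W_q^{f(y)}(h)\geq\sum_{i\in S}\W_q^{y_i}(g_i)$.
\end{lemma}

\begin{proof}
Put $w_i\coloneqq\W_q^{y_i}(g_i)$. As $B$ ranges over the $q$-bounded algorithms computing $g_i$, the vectors $(W_B(x))_{x\in g_i^{-1}(y_i)}$ form a convex set, because algorithms can be mixed by a coin toss. This set misses the open convex set of vectors with all coordinates below $w_i$. A separating hyperplane gives a distribution $\mu_i$ on $g_i^{-1}(y_i)$ with $\E_{x\sim\mu_i}W_B(x)\geq w_i$ for all such $B$.

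Let $A$ compute $h$, and draw its input from $\mu_1\times\dots\times\mu_m$, which is supported on $h^{-1}(f(y))$. For $i\in S$, sampling all instances but the $i$-th turns $A$ into an algorithm computing $g_i$ or its negation. By Fact~\ref{fact:embed}, the expected weight of $A$ on instance $i$ is at least $w_i$. Sum over $i\in S$.
\end{proof}

\section{Compressing Weight into Queries}\label{sec:compress}

The remaining ingredient of Theorem~\ref{thm:main} is the following simulation.

\begin{theorem}[Compression]\label{thm:compress}
Let $A$ be a $q$-bounded algorithm and let $w\geq q$. There is an $O(q\log(2w/q))$-bounded algorithm that always makes $O(w)$ queries and has the following property. On every $x$ with $W_A(x)\leq w$, its output distribution is within total variation distance $1/50$ of that of $A$.
\end{theorem}

Let us first deduce the main theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
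Negating $f$ exchanges the two values of $b$, so take $b=0$ and put $w\coloneqq\W_q^0(f)$. Lemma~\ref{lm:adversary}, applied to an optimal $\Gamma$, gives
\begin{equation}\label{eq:lower}
w\geq\Omega\big(\min\{\Q(f),\ \Q(f)^2/q\}\big).
\end{equation}

Suppose $\Q(f)\leq q$. Then~\eqref{eq:lower} is the lower bound in item~1. For the upper bound, fix an absolute constant $\gamma$ with $\Q(\Or_k\circ f)\leq\gamma\sqrt k\,\Q(f)$ for all $k$, and let $k\coloneqq\lfloor q^2/(\gamma\Q(f))^2\rfloor$. If $k=0$, then $w\leq\Q(f)\leq\gamma\Q(f)^2/q$. Otherwise a single subroutine computes $\Or_k\circ f$. Lemma~\ref{lm:add} at $y=0^k$ then gives $kw\leq q$, so again $w=O(\Q(f)^2/q)$.

Suppose $\Q(f)\geq q$. Then $w=\Omega(q)$ by~\eqref{eq:lower}. Take an algorithm of weight at most $2w$ on all $0$-inputs and apply Lemma~\ref{lm:truncate} with parameter $2w$. The result computes $f$ with weight $O(w+q)=O(w)$ on \emph{all} inputs. In particular $\W_q^1(f)=O(\W_q^0(f))$, and the reverse inequality follows by negation. Now apply Theorem~\ref{thm:compress} to this algorithm, and reduce the error from $1/3+1/50$ to $1/3$ by a constant number of repetitions. We obtain an algorithm with $O(w)$ queries. It is $\tilde q_f$-bounded because $w\leq\Q(f;q)$.
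\end{proof}

\subsection{The compression algorithm}

We cut the run of $A$ into epochs. An epoch may contain arbitrarily many subroutines, but we replace it by a single short one.

Define an \emph{ideal attempt} at a node $v$ to be the following experiment. With probability $1/2$ it reports failure. Otherwise it returns the result of an $L$-epoch from $v$.

\begin{lemma}\label{lm:epoch}
For every node $v$ and integer $L\geq1$, there is a subroutine with $24qL$ queries whose output, on every $x$, is within total variation distance $2^{1-L}$ of an ideal attempt at $v$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Put
\[
L\coloneqq\lceil\log_2(w/q)\rceil+17,\qquad J\coloneqq\big\lceil200\big(1+w/(qL)\big)\big\rceil\leq401w/q .
\]
Start at the root and make attempts using Lemma~\ref{lm:epoch}. Stay at the current node after a failure, and move to the returned node after a success. On reaching a leaf, output its label. If $J$ attempts do not reach a leaf, output anything. Each subroutine makes $24qL=O(q\log(2w/q))$ queries, and the total is at most $24qLJ=O(qL+w)=O(w)$.

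Consider the same process with ideal attempts and no limit on their number. It has exactly the output distribution of $A$. The expected number of clicks in its epochs is $W_A(x)/q\leq w/q$, and every epoch but the last has $L$ clicks. So the expected number of attempts is at most $2(1+w/(qL))$, and the limit $J$ is exceeded with probability at most $1/100$. Replacing at most $J$ ideal attempts by real ones changes the output distribution by at most $J2^{1-L}\leq802\cdot2^{-17}<1/100$.
\end{proof}

The next two subsections prove Lemma~\ref{lm:epoch}.

\subsection{A generating function for active queries}

Write the $L$-epoch from $v$ as one circuit $V_DO_xV_{D-1}\cdots O_xV_0\ket0$, as in Fact~\ref{fact:defer}. In a probe, $t$ is held in uniform superposition in its own register. Controlled on $t$, the index is moved into the workspace just before the $t$-th query, so that this query and the later ones of the probe are idle. We have no useful bound on $D$. For a complex number $z$, define
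\[
O_x(z)\coloneqq(I-P)+z\,O_xP,\qquad\quad
G(z)\coloneqq V_DO_x(z)V_{D-1}\cdots O_x(z)V_0\ket0=\sum_{k\geq0}G_kz^k .
\]
The true final state is $G(1)$. The vector $G_k$ collects the computation paths in which exactly $k$ queries are active, that is, not idle. The next lemma implies that the $G_k$ decay exponentially once $k\gg qL$.

\begin{lemma}\label{lm:analytic}
If $|z|^2\leq1+\frac1{4q}$, then $\|G(z)\|^2\leq2^L$.
\end{lemma}

\begin{proof}
Put $\kappa\coloneqq1/(4q)$. Run each subroutine with $O_x(z)$ in place of $O_x$, and call the squared modulus of the amplitude of an outcome its \emph{mass}. Later gates use earlier outcomes only as controls. Therefore $\|G(z)\|^2$ is the sum, over all histories of the epoch, of the product of the masses of their outcomes.

Consider one round, at any node. Let $\varphi_t$ be the vector just before the $t$-th query of that node's circuit, let $\varphi_{q+1}$ be its final vector, and put $a\coloneqq\sum_{t=1}^q\|P\varphi_t\|^2$. We have $\|\varphi_1\|=1$ and
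\[
\|\varphi_{t+1}\|^2=\|\varphi_t\|^2+(|z|^2-1)\|P\varphi_t\|^2 .
\]
Hence $\|\varphi_t\|^2\leq1+\kappa a$ for all $t\leq q+1$. The outcomes of the move thus have total mass at most $1+\kappa a$. The outcomes of the probe have total mass $\frac1q\sum_{t\leq q}\|\varphi_t\|^2\leq1+\kappa a$, and those that click have mass exactly $a/q=4\kappa a$.

Now multiply the mass of every clicking outcome by $1/2$. The discounted mass of the probe is at most $1+\kappa a-2\kappa a$, so the discounted mass of the whole round is at most
\[
(1-\kappa a)(1+\kappa a)\leq1 .
\]
By induction from the leaves, the total discounted mass of all histories is at most $1$. A history has at most $L$ clicks, so removing the discount multiplies its mass by at most $2^L$.
\end{proof}

\subsection{Paying only for active queries}\label{sec:stagger}

We let each computation path run until its next active query and then wait for a real query. A path with $k$ active queries is then delayed by $k$ steps. To let paths with different delays interfere, we start in a superposition of starting times, as in~\cite{BY23,BJY24}.

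\begin{lemma}\label{lm:stagger}
Let $\mathcal H$ be the state space of the epoch's circuit and let $K\geq1$. There is a circuit with $2K$ queries whose state space contains disjoint copies $\mathcal H_1,\dots,\mathcal H_{2K}$ of $\mathcal H$, spanned by standard basis vectors, such that the component of its final state in $\mathcal H_\tau$ is $(2K)^{-1/2}\sum_{k<\tau}G_k$.
\end{lemma}

\begin{proof}
Use the direct sum $\mathcal H_1\oplus\dots\oplus\mathcal H_{2K}\oplus\mathcal S_1\oplus\dots\oplus\mathcal S_D$, where each $\mathcal S_t$ is a copy of $P\mathcal H$. Encode the basis vectors of each $\mathcal H_\tau$ with an idle index, and let those of each $\mathcal S_t$ keep their index. A query then acts as $O_x$ on all the $\mathcal S_t$ and as the identity on all the $\mathcal H_\tau$.

Put $\alpha\coloneqq(2K)^{-1/2}$. Start with $\alpha\ket0$ in every $\mathcal H_\tau$ and zero in every $\mathcal S_t$. Then do the following.

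\medskip\noindent
\textbf{Pass $\tau=1,\dots,2K$:}
\begin{enumerate}
\item Apply $V_0$ to $\mathcal H_\tau$.
\item For $t=1,\dots,D$: exchange the subspaces $P\mathcal H_\tau$ and $\mathcal S_t$, and then apply $V_t$ to $\mathcal H_\tau$.
\item Make one query.
\end{enumerate}
Steps 1 and 2 are unitary and do not depend on $x$.

Let $\xi_{\tau,t}$ be the component in $\mathcal H_\tau$ just before the $t$-th exchange of pass $\tau$. Let $\xi_{\tau,D+1}$ be that component at the end of the pass, after which it never changes, and set $\xi_{0,t}\coloneqq0$. When pass $\tau$ starts, $\mathcal S_t$ holds $O_xP\xi_{\tau-1,t}$. Therefore, for $\tau\geq1$,
\[
\xi_{\tau,1}=\alpha V_0\ket0,\qquad \xi_{\tau,t+1}=V_t\big((I-P)\xi_{\tau,t}+O_xP\xi_{\tau-1,t}\big).
\]
Let $\sum_kG^t_kz^k$ be the vector just before the $t$-th query in the definition of $G(z)$, with $G^{D+1}_k\coloneqq G_k$ and $G^t_{-1}\coloneqq0$. These vectors satisfy $G_k^{t+1}=V_t\big((I-P)G_k^t+O_xPG_{k-1}^t\big)$. Induction on $t$ now gives $\xi_{\tau,t}=\alpha\sum_{k<\tau}G_k^t$.
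\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:epoch}]
Run the circuit of Lemma~\ref{lm:stagger} with $K\coloneqq12qL$ and measure. If the outcome is a history of the epoch lying in some $\mathcal H_\tau$ with $\tau>K$, return the node at which that history ends. Otherwise report failure.

Let $\eta$ be the component of the final state in $\bigoplus_{\tau>K}\mathcal H_\tau$. Let $\eta^*$ be the vector with component $(2K)^{-1/2}G(1)$ in each of these $K$ spaces. Then $\|\eta^*\|^2=1/2$, and if $\eta$ were $\eta^*$, the attempt would be ideal. The total variation distance from an ideal attempt is thus at most
\[
\sum_r\big||\eta_r|^2-|\eta_r^*|^2\big|\leq\|\eta-\eta^*\|\,(\|\eta\|+\|\eta^*\|)\leq2\|\eta-\eta^*\| ,
\]
where $r$ ranges over the standard basis. Writing $E_j\coloneqq\sum_{k>j}G_k$, we have
\[
\|\eta-\eta^*\|^2=\frac1{2K}\sum_{j=K}^{2K-1}\|E_j\|^2
\qquad\text{and}\qquad
\sum_{j\geq0}E_jz^j=\frac{G(1)-G(z)}{1-z}.
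\]
Consider the circle $|z|=\rho$ with $\rho^2=1+\frac1{4q}$. There $\|G(1)-G(z)\|^2\leq4\cdot2^L$ by Lemma~\ref{lm:analytic}. The mean of $|1-z|^{-2}$ over the circle is $1/(\rho^2-1)=4q$. Parseval's identity gives
\[
\sum_{j\geq0}\|E_j\|^2\rho^{2j}\leq16q\cdot2^L .
\]
Since $\rho^{8q}\geq2$, we have $\rho^{2K}\geq2^{3L}$. Hence $\|\eta-\eta^*\|^2\leq\frac{16q}{24qL}\,2^{-2L}\leq2^{-2L}$, as required.
\end{proof}

\section{Application 1: AND-OR Formulas}\label{sec:formulas}

From now on write $\W_q(f)\coloneqq\min\{\W_q^0(f),\W_q^1(f)\}$. By Theorem~\ref{thm:main}, there is a constant $c\in(0,1)$ such that $\W_q(f)\geq c\,\W_q^b(f)$ for all $f$ and $b$, and such that a single variable has $\W_q\geq c/q$.

\subsection{The lower bound in Theorem~\ref{thm:formulas}}

Let $F=f(F_1,\dots,F_m)$, where $f$ is a nonconstant symmetric gate. There is a $t$ such that $f$ takes different values on Hamming weights $t$ and $t+1$. At Hamming weight $t$ all $m-t$ zeros are sensitive, and at Hamming weight $t+1$ all $t+1$ ones are sensitive. So some input $y$ has at least $m/2$ sensitive coordinates. By symmetry we can place them at the children with the largest values of $\W_q(F_i)$. Lemma~\ref{lm:add} gives
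\[
\W_q(F)~\geq~c\,\W_q^{f(y)}(F)~\geq~\frac c2\sum_{i=1}^m\W_q(F_i).
\]
By induction on the depth, $\Q(F;q)\geq\W_q(F)\geq c\,(c/2)^dN/q$. For AND-OR formulas we also have $\Q(F;q)\geq\Q(F)=\Omega(\sqrt N)$.\qed

\subsection{The upper bound in Theorem~\ref{thm:formulas}}

An OR of noisy bits can be computed with constant overhead~\cite{FRPU94}. We need a version with unequal costs.

\begin{lemma}\label{lm:or}
For nonconstant $g_1,\dots,g_m$ on disjoint inputs, $\Q(\Or(g_1,\dots,g_m);q)\leq O\big(\sum_i\Q(g_i;q)\big)$. The same holds for AND.
\end{lemma}

\begin{proof}
Put $c_i\coloneqq\Q(g_i;q)$ and $T\coloneqq\sum_ic_i$. We can evaluate $g_i$ with error $1/10$ at cost $O(c_i)$. For $i=1,\dots,m$ in turn, run a walk that starts at $1$ and moves by $+1$ or $-1$ according to whether a fresh evaluation of $g_i$ returns $1$ or $0$. If the walk reaches $h_i\coloneqq1+\lceil\log_9(100T/c_i)\rceil$, accept. If it reaches $0$, go on to the next $i$. Reject if all walks reach $0$.

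If $g_i=0$, the walk takes at most $5/4$ steps in expectation and accepts with probability at most $9^{1-h_i}\leq c_i/(100T)$. If $g_i=1$, it takes at most $5h_i/4$ steps in expectation and reaches $0$ with probability at most $1/9$. So the error is at most $1/9$. The expected number of walks started with $g_i=1$ is at most $9/8$, and $c_ih_i=O(T)$, so the expected cost is $O(T)$. Halting at ten times this bound keeps the error below $1/3$. The case of AND is dual.
\end{proof}

Fix $\gamma$ such that every read-once AND-OR formula with $M$ leaves has $\Q\leq\gamma\sqrt M$, and put $s\coloneqq q^2/(2\gamma^2)$. A formula with at most $2s$ leaves fits in one subroutine. If $s<1$, then $q=O(1)$ and we read all the leaves. If $N\leq s$, then $\Q(F;q)\leq\gamma\sqrt N$.

For $N>s\geq1$ we prove $\Q(F;q)\leq C^dN/q$ by induction on $d$. Greedily pack those children of the root that have at most $s$ leaves into groups of at most $2s$ leaves, so that all groups but one have more than $s$ leaves. There are at most $2N/s$ groups. The root gate applied to one group costs at most $q$ queries, and these costs sum to $O(N/q)$. By induction, the costs of the other children sum to at most $C^{d-1}N/q$. Lemma~\ref{lm:or} completes the step if $C$ is large enough.\qed

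\section{Application 2: Composition and Direct Sums}\label{sec:composition}

Fix a $q$-bounded algorithm that computes $f\circ g$ with $T\coloneqq\Q(f\circ g;q)$ queries. For both items of Theorem~\ref{thm:composition} we find a sensitive block that receives little weight and then truncate. This is the outline of the classical proofs in~\cite{GJPW18,BDG+20}, and the averaging over fractional blocks is taken from~\cite{BDG+20}.

\paragraph{First item.}
Let $\Gamma$ be an optimal adversary matrix for $g$, with real unit vectors $u^0,u^1$ such that $(u^0)^{\mathsf T}\Gamma u^1=\|\Gamma\|$. Let $\mu_b$ be the distribution on $g^{-1}(b)$ given by the squared entries of $u^b$. Let $y$ and $(\lambda_B)$ attain $\fbs(f)$. Draw the $i$-th instance from $\mu_{y_i}$, independently for each $i$, and let $w_i$ be the expected weight on it. Then
\[
\sum_B\lambda_B\sum_{i\in B}w_i\leq\sum_iw_i\leq T ,
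\]
so some sensitive block $B$ has $\sum_{i\in B}w_i\leq T/\fbs(f)$.

Let $h$ be the partial function of the instances in $B$ that is $0$ if all their $g$-values agree with $y$, and $1$ if all disagree. Sampling the instances outside $B$ gives an algorithm computing $h$, after negating the output if necessary. By Fact~\ref{fact:embed}, its expected weight under $\prod_{i\in B}\mu_{y_i}$ is at most $T/\fbs(f)$.

Let $\Gamma'$ be the tensor product over $i\in B$ of $\Gamma$ (if $y_i=0$) or $\Gamma^{\mathsf T}$ (if $y_i=1$). It is indexed by $h^{-1}(0)\times h^{-1}(1)$, and it has top singular vectors $\bigotimes_{i\in B}u^{y_i}$ and $\bigotimes_{i\in B}u^{1-y_i}$. Masking by one input bit affects only one tensor factor, so $\mathrm{val}(\Gamma')=\mathrm{val}(\Gamma)=\Theta(\Q(g))$. Lemma~\ref{lm:adversary} gives $T/\fbs(f)\geq\Omega(\min\{\Q(g),\Q(g)^2/q\})$.\qed

\paragraph{Second item.}
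Call a $q$-bounded algorithm \emph{light} if its weight on every input in the domain of $g$ is at most $c'\,\W_q(g)$, for a small constant $c'>0$. Write $p(x)$ for its acceptance probability. No light algorithm has $p(x')-p(x)>1/10$ for all $x\in g^{-1}(0)$ and $x'\in g^{-1}(1)$. Otherwise a constant number of repetitions would compute $g$ with weight below $\W_q(g)$.

Light algorithms are closed under mixing and under negating the output. So a separating hyperplane gives a distribution over pairs $(x,x')$, whose marginals $\nu_0$ and $\nu_1$ satisfy
\begin{equation}\label{eq:hard}
\big|\E_{\nu_1}p-\E_{\nu_0}p\big|\leq1/10\qquad\text{for every light algorithm.}
\end{equation}

Let $y$ have $k\coloneqq\bs(f)$ disjoint sensitive blocks. For each block and each $b\in\{0,1\}$, draw one independent sample from $\nu_b$ and copy it into all positions $i$ of the block with $y_i=b$. Fill each remaining position $i$ with a fixed input of value $y_i$. Some block $B$ receives expected weight at most $T/k$.

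Sample everything outside $B$. What remains is an algorithm on a pair $(x,x')$, where $x$ is copied into the positions of $B$ with $y_i=0$ and $x'$ into the other positions of $B$. Up to negation, it computes the partial function that is $0$ when $(g(x),g(x'))=(0,1)$ and $1$ when $(g(x),g(x'))=(1,0)$. Its expected weight under $\nu_0\times\nu_1$ is at most $T/k$.

Apply Lemma~\ref{lm:truncate} with $b=0$ and $w=T/k$. The new algorithm has weight at most $108T/k+2q$ on every string. It accepts $\nu_0\times\nu_1$ with probability at most $1/3$, and it accepts $\nu_1\times\nu_0$ with probability at least $5/6$. One of these two probabilities differs by at least $1/4$ from the probability of accepting $\nu_1\times\nu_1$. The two distributions in question differ in only one argument. Sampling the other argument ourselves gives an algorithm that violates~\eqref{eq:hard} and is therefore not light. Hence
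\[
108T/k+2q>c'\,\W_q(g).
\]
Since $\Q(g)\geq q$ and $\fbs(f)\geq k$, the first item gives $T/k=\Omega(q)$. Thus $T=\Omega(k\,\W_q(g))$, which is $\Omega(k\,\Q(g;\tilde q_g))$ by Theorem~\ref{thm:main}.\qed

\paragraph{The corollaries.}
Both are trivial for constant $g$. If $\Q(g)\geq q$, the lower bounds follow from the second item, since $\bs(\Xor_k)=\bs(\Or_k)=k$. The upper bound in Corollary~\ref{cor:or} is Lemma~\ref{lm:or}.

Now let $\Q(g)\leq q$. Then $\Q(g;\tilde q_g)=\Q(g)$, and quantum composition gives Corollary~\ref{cor:sum}. The lower bound in Corollary~\ref{cor:or} follows from quantum composition and the first item. For the upper bound, let $\ell\coloneqq\lfloor q^2/(\gamma\Q(g))^2\rfloor$, with $\gamma$ as in the proof of Theorem~\ref{thm:main}. One subroutine computes the OR of up to $\ell$ instances.
\begin{itemize}
\item If $\ell\geq k$, a single subroutine with $O(\sqrt k\,\Q(g))$ queries suffices.
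\item If $1\leq\ell<k$, apply Lemma~\ref{lm:or} to $\lceil k/\ell\rceil$ groups. The cost is $O(kq/\ell)=O(k\,\Q(g)^2/q)$.
\item If $\ell=0$, then $q=O(\Q(g))$, and Lemma~\ref{lm:or} gives cost $O(k\,\Q(g))=O(k\,\Q(g)^2/q)$.\qed
\end{itemize}

\end{document}
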